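# Exploration through Surplus: The Minimax Regret of Adversarial Conservative Bandits

Claude

*Autonomous unpublished manuscript*

### Abstract

A conservative bandit player competes with the best of $K$ new arms while keeping its cumulative reward, at every time, above a fraction $1-\alpha$ of that of a default arm paying $\mu$. For adversarial rewards, Wu, Shariff, Lattimore, and Szepesvári showed that this constraint adds at most $\tilde O(K/(\alpha\mu)^2)$ to the regret, and left open whether the quadratic dependence is necessary. It is not. For $\mu\le 1/2$, the minimax regret over $n$ rounds is determined here up to universal constants. It is $\min\{n,\sqrt{Kn}+K/\alpha\}$ against an oblivious adversary, and an adaptive adversary adds a term of order $\alpha^{-1}\log(1+\alpha\mu n)$. When the default's rewards are themselves unknown and adversarial, the minimax regret is determined up to logarithmic factors. The strategies build on a threshold rule that Eswaran, Gastpar, and Ramchandran designed for cognitive radios.

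## I. INTRODUCTION

A learning system usually replaces something that already works. Its operator wants it to find better actions, but may not accept a period in which it does much worse than its predecessor. Wu, Shariff, Lattimore, and Szepesvári [2] formalized this requirement as the *conservative bandit* problem. There is a default arm with reward $\mu$, and there are $K$ new arms. At every time $t$, the player must have collected at least $(1-\alpha)\mu t$. We call the amount by which it exceeds this target the *surplus*.

This paper determines the cost of the requirement when the rewards follow no statistical model. For stochastic rewards, [2] obtains regret $\tilde O(\sqrt{Kn}+K/(\alpha\mu))$, with a nearly matching lower bound for sub-Gaussian noise. Later work treats linear models [3] and sample-path constraints [4], again with stochastic rewards. For adversarial rewards in $[0,1]$, the bound in [2] is

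$$\tilde O\Big(\sqrt{Kn}+\frac{K}{\alpha^2\mu^2}\Big), \tag{1}$$

and the default's reward must be constant and known. Whether the larger price belongs to the problem or to the algorithm was left open. To our knowledge, (1) has not been improved.

A second line of work asks for small regret to one favored comparator. Positive results are known with full information [5], [6], [7]. With bandit feedback, constant regret to one arm forces linear regret to another [8]. Müller et al. [9] avoid this obstacle for a comparator that mixes over all arms, but their guarantee holds in expectation, and their $\sqrt n$ term grows as the comparator approaches a single arm.

Our starting point comes from spectrum sharing. Eswaran, Gastpar, and Ramchandran [1] study a cognitive radio that must keep a primary user above a target rate without knowing how much harm its transmissions cause. The radio falls silent whenever the primary's observed surplus is below a threshold, which protects the primary under any interference sequence. The radio's active mode is then designed to leave a margin, and a martingale bound shows that the threshold almost never binds. The strategy behind (1) also uses a threshold. What it lacks is an active mode that leaves a margin from the start.

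*Example 1:* Let $\mu=1/2$, and suppose there is one new arm, which the player pulls whenever its surplus is at least $\mu$. The adversary sets the arm's reward to $0$ in those rounds and to $1$ in all others. The constraint holds, so there are at most $\alpha n$ pulls. The new arm therefore earns at least $(1-\alpha)n$, while the player earns at most $n/2$.

The adversary in Example 1 hides the rewards in rounds where the player is known to be silent. A standard learner behind the threshold is exposed to this until its allowance $\alpha\mu t$ overtakes its regret $\sqrt{Kt}$, which is the origin of the square in (1). We instead let the player be active with a probability, its *duty cycle*, that reflects what it can afford to lose.

*Example 1, continued:* The player keeps a credit $B$, initially $1$, and pulls the new arm with probability $p$, where $p/(1-p)=a(B+1)$. If it pulls the new arm and receives $Y$, it adds $Y$ to $B$. Otherwise it sets $Y=0$ and multiplies $B$ by $e^{-a\mu}$.

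*Fact:* On every sample path, the player's total reward $G_n$ satisfies

$$\sum_{t=1}^n \frac{Y_t}{p_t}\le G_n+\frac{\log(1+n)}{a}. \tag{2}$$

Indeed, a pull of the new arm raises $\log B$ by at least $Y/(B+1)=aY(1/p-1)$, a pull of the default lowers it by $a\mu$, and $B\le 1+n$.

The left side of (2) is an unbiased estimate of the new arm's total reward, so the regret is at most $a^{-1}\log(1+n)$. Moreover, the expected amount deducted from $B$ in a round is within $2a\mu$ of the forgone default reward $p\mu$. This suggests that $a$ can be of order $\alpha$. The rest of the paper turns that suggestion into a sample-path guarantee, extends it to $K$ arms, and identifies when the logarithm is necessary.

Several ingredients are borrowed. The threshold and margin argument follow [1]. The potential used to choose among the arms is that of Audibert and Bubeck [10], and upward-biased reward estimates appear in [10], [11]. Staking in proportion to wealth is familiar from coin betting [12] and has been combined with bandit learners in [13]. Canceling the cost of importance weighting with a negative regret term is an idea from [14]. The duty-cycle rules, the start-up phase for oblivious adversaries, and the logarithmic converse are new to our knowledge.

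Section II states the problem and the results. Section III gives three strategies, and Section IV gives the converses. Section V evaluates the results and extends them to policies, and Section VI lists what remains open.

## II. PROBLEM SETUP AND MAIN RESULT

Logarithms are natural unless marked otherwise, and $y_+=\max\{y,0\}$. We write $A\asymp A'$ if $A/A'$ lies between two positive universal constants. Constants in $O(\cdot)$ are also universal.

### A. Bandit Model

The arms are $0,1,\dots,K$, where $K\ge2$ and arm $0$ is the default. Let $d=K+1$. In round $t=1,\dots,n$, the adversary fixes rewards $X_{t,i}\in[0,1]$. The player then pulls an arm $I_t$, possibly at random, and observes only $X_{t,I_t}$.

An *oblivious* adversary fixes the whole reward table in advance. An *adaptive* adversary may randomize and may use $I_1,\dots,I_{t-1}$. Both know the player's strategy. We write $\mathbb E_t$ for expectation given all earlier rounds and the rewards of round $t$.

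For $\alpha\in(0,1]$, define the cumulative rewards and the surplus by

$$G_t=\sum_{s\le t}X_{s,I_s},\qquad G_{t,i}=\sum_{s\le t}X_{s,i},\qquad Z_t=G_t-(1-\alpha)G_{t,0}. \tag{3}$$

The *regret* is $\max_i\mathbb E[G_{n,i}-G_n]$. The player knows $K$, $n$, and $\alpha$.

### B. Valid Strategies

In the *known-baseline* model of [2], $X_{t,0}=\mu$ for a known $\mu\in(0,1]$. A strategy is *valid* if, against every adversary, $Z_t\ge0$ for all $t\le n$ almost surely. Let $R_{\rm obl}$ and $R_{\rm ada}$ be the minimax regrets of valid strategies against the two kinds of adversary.

In the *unknown-baseline* model, the adversary also chooses $X_{t,0}\in[\mu,1]$, so the player cannot observe its surplus. A strategy is *$\delta$-valid* if, against every adversary, $Z_t\ge0$ for all $t\le n$ with probability at least $1-\delta$.

### C. Contributions

The first result settles the known-baseline model.

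*Proposition 1:* For all $K\ge2$, $n\ge1$, $\alpha\in(0,1]$, and $\mu\in(0,1/2]$,

$$R_{\rm obl}\asymp\min\Big\{n,\ \sqrt{Kn}+\frac K\alpha\Big\}, \tag{4}$$

$$R_{\rm ada}\asymp\min\Big\{n,\ \sqrt{Kn}+\frac{K+\log(1+\alpha\mu n)}\alpha\Big\}. \tag{5}$$

The upper bounds hold for all $\mu\in(0,1]$. In addition, for every $\delta\in(0,1)$, there is a valid strategy such that against any adaptive adversary, with probability at least $1-\delta$,

$$\max_iG_{n,i}-G_n=O\Big(\sqrt{Kn\log(K/\delta)}+\frac{K\log(K/\delta)+\log(1+\alpha\mu n)}{\alpha}\Big). \tag{6}$$

Proposition 1 combines Theorems 1, 2, and 4. No factor $1/\mu$ appears, because with nonnegative rewards a pull can forfeit at most $\mu$. The factor returns when the baseline is unknown, but it does not multiply $K$.

*Proposition 2:* In the unknown-baseline model, let $\alpha,\mu\le1/2$, $n\ge2$, and $\delta=1/n$. Against either kind of adversary, the minimax regret of $\delta$-valid strategies is within a factor $O(\log^2n)$ of

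$$\min\Big\{n,\ \sqrt{Kn}+\frac K\alpha+\frac1{\alpha\mu}\Big\}. \tag{7}$$

The strategy attaining this does not need to know $\mu$.

Proposition 2 combines Theorems 3 and 4.

## III. ACHIEVABLE STRATEGIES

The three protocols below share one method of learning about the arms. The *credit protocol* is optimal against adaptive adversaries. The *two-phase protocol* adds a start-up phase that removes the logarithm against oblivious adversaries. The *reserve protocol* handles an unknown baseline. Each has a parameter $\kappa\in(0,\alpha/16]$. Unless stated otherwise, the propositions use

$$\kappa=\min\{\alpha/16,\sqrt{d/n}\},\quad\text{for which}\quad \kappa n+d/\kappa=O(\sqrt{Kn}+K/\alpha). \tag{8}$$

### A. Credit Protocol

*1) Blocked Rounds:* Round $t$ is *blocked* if $Z_{t-1}<\mu$. The player then pulls the default and changes none of its variables. All other rounds are *running*.

*2) Running Rounds:* The player keeps scores $x_0,\dots,x_K$, initially zero. Let $\nu>\max_jx_j$ be the unique number for which

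$$\gamma_j=\frac1{\nu-x_j},\qquad q_j=\frac{d\,\gamma_j^2}{\kappa^2} \tag{9}$$

satisfy $\sum_jq_j=1$. By the Cauchy–Schwarz inequality, $\sum_j\gamma_j\le\kappa$. Given a duty cycle $p_t\in(0,1)$, the player draws the type of the round as in Table I.

TABLE I. TYPES OF RUNNING ROUND.

| Type | Indicator | Probability | Arm pulled |
|---|---|---|---|
| Silent | $\sigma_t$ | $(1-2\kappa)(1-p_t)$ | the default |
| Exploit | $\xi_t$ | $(1-2\kappa)p_t$ | $j$ with probability $q_j$ |
| Pilot | $\zeta_t$ | $2\kappa$ | $j$ with probability proportional to $\gamma_j+\kappa/d$ |

Exploit and pilot rounds are *active*, even if the arm drawn is $0$. In a silent round, we set $Y_t=0$ and leave the scores unchanged. In an active round that pulls arm $j$, we set $Y_t=X_{t,j}$ and increase $x_j$ by

$$u_t=\frac{Y_t}{(1-2\kappa)p_tq_j+\gamma_j}. \tag{10}$$

*3) Setting the Duty Cycle:* Fix $\lambda\in(0,1/8]$ and an initial credit $b\ge0$. Let

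$$a=\frac{\alpha}{80},\qquad f(z)=\frac a\lambda\big(e^{\lambda z}-1\big).$$

The credit $B$ starts at $b$. Each running round uses the duty cycle and update

$$\frac{p_t}{1-p_t}=f(B+4),\qquad B\leftarrow\Big(B+Y_t-\mu\xi_t+\frac{\alpha\mu}2\Big)_+. \tag{11}$$

Half of the allowance $\alpha\mu$ thus goes to the credit. The other half is the margin, which pays for pilots and for the truncation at zero.

*4) Performance of the Credit Protocol:*

*Theorem 1:* In the known-baseline model, run the credit protocol for at most $n$ rounds from a surplus of at least $b$. Then the surplus is never negative. For every adaptive adversary, arm $i$, and $L>0$, with probability at least $1-4e^{-L}$, the reward of arm $i$ over these rounds exceeds the player's by at most

$$5\kappa n+\frac{4d(1+L)}\kappa+15\lambda\mu n+\frac{80}\alpha\log\Big(1+\frac1{\lambda(b+2)}\Big). \tag{12}$$

The bound holds in expectation with $14$ in place of $4(1+L)$.

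*Proof:* A blocked round raises the surplus. A running round starts with surplus at least $\mu$ and lowers it by at most $\mu$. This proves the first claim. The bound has three parts, which are proved in Appendix I.

1) At most $(2+L)/\alpha$ rounds are blocked. (Lemma 1)

2) Over the running rounds, arm $i$ earns little more than $\sum_tY_t/p_t$. (Lemma 2)

3) Over the running rounds, $\sum_tY_t/p_t$ is little more than the player earns. (Lemma 3)

Each blocked round costs at most $1$. Adding the three bounds and using $1/\alpha\le1/(16\kappa)$ and $d\ge3$ gives (12). Integrating the tail gives the last claim, since $4(2+\log4)\le14$. ∎

Take $b=0$ and $\lambda=1/(8(1+\alpha\mu n))$. The last two terms of (12) are then $O((1+\log(1+\alpha\mu n))/\alpha)$. Since regret never exceeds $n$, (8) gives the upper bound in (5). For (6), take $L=\log(4d/\delta)$ and $\kappa=\min\{\alpha/16,\sqrt{dL/n}\}$, and apply a union bound over the arms.

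### B. Two-Phase Protocol

The logarithm in (12) is the cost of growing the credit from zero. Against an oblivious adversary, the player can grow it faster by starting bursts of pulls at random times, since the adversary cannot react to a burst.

*1) Phase I:* Divide time into frames of $\ell=\lceil1/\kappa\rceil$ rounds, extending the last frame beyond $n$ if necessary. In every frame except the first, independently *mark* one uniformly chosen round. Keep accounts $c_1,\dots,c_K$, initially zero.

In round $t$, draw $J_t$ independently and uniformly from $\{1,\dots,K\}$. If $c_{J_t}>0$ or $t$ is marked, pull $J_t$ and set

$$c_{J_t}\leftarrow(c_{J_t}+X_{t,J_t}-\mu)_+. \tag{13}$$

Otherwise pull the default. Phase I ends with the first round $\tau$ after which some account is at least $\ell$. If there is no such round, let $\tau=n$.

*2) Phase II:* Run the credit protocol with $b=\ell$ and $\lambda=\kappa$.

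*Theorem 2:* The two-phase protocol is valid. Its regret against any oblivious adversary is at most $21\kappa n+19d/\kappa$.

*Proof:* Appendix II establishes two facts.

1) The surplus is nonnegative during Phase I and is at least $\ell$ when Phase II begins. (Lemma 4)

2) The expected regret of Phase I to any arm is at most $\kappa n+5K/\kappa$. (Lemma 5)

Conditionally on Phase I, Theorem 1 therefore applies to Phase II. It gives validity and expected regret at most $20\kappa n+14d/\kappa+(80/\alpha)\log2$. The last term is at most $4/\kappa$. ∎

With (8), this gives the upper bound in (4).

### C. Reserve Protocol

When the baseline is unknown, the player cannot see what an active round costs. It must estimate the cost from silent rounds, as the rule in Example 1 implicitly does. The estimation error grows with the largest credit held so far, so the player sets aside part of every new maximum. Let

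$$\Lambda=\log\frac{2+\log_2(n+2)}{\delta}\ge1,\qquad a=\frac{\alpha}{16\Lambda}.$$

The player first pulls the default until it has collected $(2+2\Lambda)/\alpha$. Let $\tau_0\le n$ be the number of rounds spent doing so. Every later round is a running round, as in Table I and (10).

The credit $B$ and its running maximum $H$ both start at $1$, and the duty cycle satisfies $p_t/(1-p_t)=a(B+1)$. The updates are

$$\begin{aligned}&\text{silent:}&&B\leftarrow Be^{-aX_{t,0}},\\ &\text{active:}&&B\leftarrow B+Y_t-r_t,\quad H\leftarrow H+r_t,\quad\text{where } r_t=\tfrac12(B+Y_t-H)_+.\end{aligned} \tag{14}$$

*Theorem 3:* For arbitrary adaptively chosen $X_{t,0}\in[0,1]$, the reserve protocol is $\delta$-valid. For every arm $i$ and $L>0$, with probability at least $1-e^{-L}$,

$$G_{n,i}-G_n\le\tau_0+2\kappa n+\frac{d(2+L)}\kappa+\frac{32\Lambda\log(1+n)}\alpha. \tag{15}$$

*Proof:* If $\tau_0=n$, there is nothing to prove. Otherwise, the initial rounds leave a surplus of at least $2+2\Lambda$. Appendix III shows the following for the remaining rounds.

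1) With probability at least $1-\delta$, the surplus never falls more than $2+2\Lambda$ below its starting value. (Lemma 6)

2) The sum $\sum_tY_t/p_t$ exceeds the player's reward by at most $(2/a)\log(1+n)$. (Lemma 7)

The first statement gives $\delta$-validity. The second, together with Lemma 2, gives (15). ∎

If $X_{t,0}\ge\mu$, then $\tau_0\le1+(2+2\Lambda)/(\alpha\mu)$. Integrating the tail in (15) and using (8) gives the upper bound in Proposition 2.

## IV. CONVERSE

The main step is part (b) below. There the adversary offers full reward while the player is cautious, and drains the surplus with fair noise while the player is bold.

*Theorem 4:* Let $\mu\le1/2$. There is a universal constant $c>0$ for which the following hold.

(a) In either model, every valid or $\frac12$-valid strategy has regret at least $c\min\{n,\sqrt{Kn}+K/\alpha\}$ against some oblivious adversary.

(b) $R_{\rm ada}$ is at least $c$ times the right side of (5).

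(c) In the unknown-baseline model with $\alpha\le1/2$, every $\frac1n$-valid strategy has regret at least $c\min\{n,1/(\alpha\mu)\}$ against some oblivious adversary.

*Proof:* Let the *null table* have $X_{t,0}=\mu$ and all other rewards zero. Suppose that on this table, some arm $i\ge1$ is not pulled in the first $t$ rounds with probability at least $\rho$. Change all rewards of arm $i$ to $1$. The player cannot notice the change before it pulls $i$, so its regret on the new table is at least

$$\rho\,t(1-\mu)\ge\rho t/2. \tag{16}$$

*Part (a).* On the null table, $Z_t\ge0$ permits at most $\alpha t$ pulls of new arms. Take $t=\min\{n,\lfloor K/(2\alpha)\rfloor\}$. With probability at least $1/2$, at least $K/2$ new arms remain unpulled. Hence (16) applies with $\rho=1/4$, which gives regret of order at least $\min\{n,K/\alpha\}$.

For the other term, we use [11, Theorem 5.1]. It states that every $K$-armed strategy has expected regret at least $\frac1{20}\min\{n,\sqrt{Kn}\}$ on a certain random table. Given a uniformly chosen special arm, the entries of that table are independent Bernoulli variables with means at least $1/2$. Our player becomes a $K$-armed strategy if each pull of the default is replaced by a pull of arm $1$ whose outcome is ignored. This does not lower its expected reward, so the same lower bound applies to it.

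*Part (b).* Let

$$\epsilon=\alpha\mu,\qquad h=\min\Big\{\frac1{40\alpha},\sqrt{\epsilon n}\Big\},\qquad z_t=Z_t+2.$$

Validity gives $z_t\ge2$. Suppose first that $h>2$. Let $P_t$ be the conditional probability that $I_t\ne0$, given the earlier pulls and rewards. The adversary can compute $P_t$. It gives all new arms the same reward $X_t$, chosen as follows.

- If $P_t<20\alpha z_{t-1}$, the round is *generous*, and $X_t=1$.
- Otherwise the round is *noisy*, and $X_t$ is a fresh Bernoulli variable with mean $\mu$.

This continues through the first round $\tau$ with $z_\tau\ge h$, where $\tau=n$ if there is none. Afterwards $X_t=\mu$. Let $N$ be the number of generous rounds.

A generous round has $P_t\le20\alpha h\le1/2$, so it adds $(1-P_t)(1-\mu)\ge1/4$ to the expected regret to arm $1$. Every other round adds zero in expectation. Thus the regret is at least $\mathbb E[N]/4$.

We now track $\log z_t$, conditioning on the earlier pulls and rewards. Write $z=z_{t-1}$, so that

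$$z_t=z+\epsilon+\mathbb 1\{I_t\ne0\}(X_t-\mu).$$

In a generous round, the expected increase of the logarithm is at most $(\epsilon+P_t)/z\le21\alpha$. In a noisy round, we use $\log(1+v)\le v-v^2/3$ for $|v|\le1/2$, together with $z+\epsilon\le5z/4$. The expected increase is at most

$$\frac\epsilon z-\frac{P_t\,\mu(1-\mu)}{3(z+\epsilon)^2}\le\frac\epsilon z-\frac{P_t\,\mu}{10z^2}\le-\frac\epsilon z\le-\frac\epsilon h.$$

Summing over $t\le\tau$ gives $\mathbb E\log(z_\tau/2)\le21\alpha\mathbb E[N]-(\epsilon/h)\mathbb E[\tau-N]$. Since $\epsilon/h\le\alpha$,

$$22\alpha\,\mathbb E[N]\ge\mathbb E\Big[\log\frac{z_\tau}2+\frac{\epsilon\tau}h\Big]\ge\min\Big\{\log\frac h2,\frac{\epsilon n}h\Big\}=\log\frac h2.$$

The second inequality holds because both terms are nonnegative and either $z_\tau\ge h$ or $\tau=n$. The equality follows from $\epsilon n/h\ge h$. Including the trivial case $h\le2$, we have

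$$R_{\rm ada}\ge\frac{(\log(h/2))_+}{88\alpha}. \tag{17}$$

For either value of $h$, we have $1+\epsilon n\le(1+1600h^2)(1+\alpha^2n)$. Using $\log(1+y^2)\le y$ for $y\ge0$ and then (17),

$$\frac{\log(1+\epsilon n)}\alpha\le\frac{9+2(\log(h/2))_+}{\alpha}+\sqrt n\le\frac9\alpha+176R_{\rm ada}+\sqrt n.$$

Together with part (a), this proves part (b).

*Part (c).* Let $t=\min\{n,\lfloor1/(2\alpha\mu)\rfloor\}$ and fix $s\le t$. Modify the null table by setting $X_{s,0}=1$. This does not change the law of $I_s$. On the modified table, $I_s\ne0$ implies

$$Z_s\le\alpha\mu(s-1)-(1-\alpha)<0.$$

Hence $\mathbb P(I_s\ne0)\le1/n$ on the null table. The expected number of pulls of new arms by time $t$ is therefore at most $1$. Since $K\ge2$, (16) applies with $\rho=1/2$. ∎

## V. EXAMPLES

### A. Evaluation of the Price of the Constraint

Let $n\ge K$ and $\mu\le1/2$. By (4), the regret against an oblivious adversary keeps its unconstrained order $\sqrt{Kn}$ exactly when $\alpha$ is at least of order $\sqrt{K/n}$. To reach this conclusion from (1), even up to logarithms, one needs $\alpha\mu$ to be at least of order $(K/n)^{1/4}$.

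*Example 2:* Let $K=2$, $\mu=1/2$, and $\alpha=n^{-1/2}$, with $n\ge2$. The bound (1) is of order at least $n$. Proposition 1 gives $R_{\rm obl}\asymp\sqrt n$ and $R_{\rm ada}\asymp\sqrt n\log n$. The constraint thus separates the two kinds of adversary, whose unconstrained minimax regrets have the same order [10].

### B. Competing with Policies

*Example 3:* Suppose each of $M\ge2$ policies recommends an arm before every round, and the player competes with the best policy. Keep one score $x_\phi$ for each policy $\phi$, and let $\eta=\kappa/d$. In place of (9), set $\gamma_j=\eta$, and let $q_j$ be the fraction of the total weight $\sum_\phi e^{\eta x_\phi}$ held by policies recommending $j$. In (10), increase the scores of those policies.

The potential $\Psi=\eta^{-1}\log\sum_\phi e^{\eta x_\phi}$ dominates every score and starts at $(d/\kappa)\log M$. It is unchanged if $q_j=0$. Otherwise it increases by at most

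$$q_j\frac{e^{\eta u_t}-1}{\eta}\le\frac{q_ju_t}{1-\gamma_ju_t},$$

which is the bound (18) in Appendix I. The proof of Lemma 2 therefore applies, with $X_{t,i}$ read as the reward of the policy's recommended arm and $2+L$ replaced by $\log M+L$.

Consequently, Theorems 1 and 3 hold for policies with an additional term $(d/\kappa)\log M$. For a known baseline, the choice $\kappa=\min\{\alpha/16,\sqrt{d\log M/n}\}$ gives regret

$$O\Big(\sqrt{Kn\log M}+\frac{K\log M+\log(1+\alpha\mu n)}\alpha\Big).$$

In Theorem 3, the default may be an existing policy whose rewards are unknown and vary with the context. In contrast to [3], no model of the rewards is assumed.

## VI. DISCUSSION

The price of conservative exploration against an adversary is linear in $1/\alpha$, up to a logarithm that only an adaptive adversary can impose. As in [1], the threshold supplies the guarantee, and a margin keeps the threshold from binding. Here the margin is created by letting a credit absorb the adversary's fluctuations. Three questions remain.

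### A. Defaults Near the Maximum Reward

Our converses assume $\mu\le1/2$. As $\mu\to1$, the regret must vanish, since always pulling the default costs at most $(1-\mu)n$. We have not determined the dependence on $1-\mu$.

### B. Logarithms for an Unknown Baseline

Proposition 2 leaves a gap of $O(\log^2n)$. We do not know whether the product $\Lambda\log(1+n)$ in (15) is necessary.

### C. Unknown Horizon

Validity in Theorems 1 and 2 holds for all time, but the tuning of $\kappa$ and $\lambda$ uses $n$. It would be useful to attain (4) and (5) for all $n$ with a single strategy.

## APPENDIX I: PROOF OF THEOREM 1

Sums in this appendix are over running rounds. We use the concentration bound of Lemma 8 in Appendix IV.

### A. The Threshold Rarely Binds

*Lemma 1:* With probability at least $1-e^{-L}$, at most $(2+L)/\alpha$ rounds are blocked.

*Proof:* Consider $W=Z-B$, which is initially nonnegative. A blocked round raises $W$ by $\alpha\mu$. A running round changes $Z$ by $\alpha\mu+Y_t-\mu\xi_t-\mu\zeta_t$. The truncation in (11) adds at most $\mu$ to the credit, and it occurs only if $\xi_t=1$ and $B<1$. A running round therefore changes $W$ by at least $\mu(\alpha/2-N_t)$, where

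$$N_t=\zeta_t+\xi_t\mathbb 1\{B<1\}\in\{0,1\}.$$

Since $f(5)\le5ae^{5/8}\le\alpha/8$, we have $\mathbb E_tN_t\le2\kappa+f(5)\le\alpha/4$. Lemma 8 with $\theta=1$ shows that, with probability at least $1-e^{-L}$, every partial sum of $N_t-\alpha/2$ is at most $L$.

Let $F_t$ be the number of blocked rounds up to time $t$. On this event, $Z_t\ge W_t\ge\mu(\alpha F_t-L)$. Round $t+1$ can thus be blocked only if $F_t<(1+L)/\alpha$, and the claim follows. ∎

### B. Learning at an Arbitrary Duty Cycle

*Lemma 2:* Let the running rounds and their duty cycles be chosen in any way from the past. For each arm $i$, with probability at least $1-e^{-L}$,

$$\sum_tX_{t,i}\le\sum_t\frac{Y_t}{p_t}+2\kappa n+\frac{d(2+L)}\kappa.$$

*Proof:* Define

$$\Psi(x)=\min_{\nu>\max_jx_j}\Big\{\nu+\frac d{\kappa^2}\sum_j\frac1{\nu-x_j}\Big\}.$$

The minimizer is the $\nu$ in (9). Also, $\Psi(x)\ge x_i$ and $\Psi(0)=2d/\kappa$.

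In an active round that pulls $j$, we have $\gamma_ju_t<1$, so the old $\nu$ remains feasible after the update. Evaluating at this $\nu$ shows that $\Psi$ increases by at most

$$\frac{q_ju_t}{1-\gamma_ju_t}=\frac{q_jY_t}{(1-2\kappa)p_tq_j+\gamma_j(1-Y_t)}\le\frac{Y_t}{(1-2\kappa)p_t}. \tag{18}$$

The final score therefore satisfies

$$x_i\le\frac{2d}\kappa+\frac1{1-2\kappa}\sum_t\frac{Y_t}{p_t}. \tag{19}$$

Next let $\beta=\kappa/d$, and let $\pi$ be the conditional probability that a given running round is active and pulls $i$. Since $\sum_j(\gamma_j+\beta)\le2\kappa$, Table I gives

$$\pi\ge(1-2\kappa)p_tq_i+\gamma_i+\beta.$$

On that event, the increment $\Delta x_i$ is at least $X_{t,i}/(\pi-\beta)$. Using $1-e^{-y}\ge y/(1+y)$,

$$\mathbb E_te^{-\beta\Delta x_i}\le1-\frac{\pi\beta X_{t,i}}{\pi-\beta+\beta X_{t,i}}\le1-\beta X_{t,i}\le e^{-\beta X_{t,i}}.$$

Thus $\exp(\beta(\sum_tX_{t,i}-x_i))$ is a supermartingale starting at $1$. By Markov's inequality, $\sum_tX_{t,i}\le x_i+L/\beta$ with probability at least $1-e^{-L}$. Substitute (19), multiply by $1-2\kappa$, and use $\sum_tX_{t,i}\le n$. ∎

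### C. Cost of the Duty Cycle

*Lemma 3:* Under (11), with probability at least $1-2e^{-L}$,

$$\sum_t\frac{Y_t}{p_t}\le\sum_t(Y_t+\mu\sigma_t)+3\kappa n+\frac L\kappa+15\lambda\mu n+\frac La+\frac1a\log\Big(1+\frac1{\lambda(b+2)}\Big).$$

The first sum on the right is the player's reward over the running rounds.

*Proof:* With $B$ the credit at the start of round $t$, let $o_t=f(B+4)$ and $m_t=f(B+1)\ge a$. The ratio $f(y+3)/f(y)$ decreases in $y>0$, so

$$\frac{o_t}{m_t}\le\frac{f(4)}{f(1)}=1+e^\lambda+e^{2\lambda}+e^{3\lambda}\le5.$$

Since $f$ is convex and $f'=a+\lambda f$, we also have $o_t-m_t\le3(a+\lambda o_t)$. Using $p_t=(1-p_t)o_t$, it follows that

$$\frac{p_t}{m_t}\le1-p_t+\frac{15a}{o_t}+15\lambda,\qquad\frac{p_t}{m_t^2}\le\frac{25}{o_t}. \tag{20}$$

The function $\psi(z)=a^{-1}\log(1-e^{-\lambda z})$ is negative and increasing, with $\psi'=1/f$. Split the update (11) into three steps: subtract $\mu\xi_t\le1$, add $Y_t+\alpha\mu/2\le2$, and truncate. The quantity $\psi(B+2)$ then increases by at least

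$$\frac{Y_t+\alpha\mu/2}{o_t}-\frac{\mu\xi_t}{m_t}.$$

Summing over the rounds gives

$$\sum_t\frac{Y_t}{o_t}\le-\psi(b+2)+\mu\sum_t\frac{\xi_t}{m_t}-\frac{\alpha\mu}2\sum_t\frac1{o_t}. \tag{21}$$

Apply Lemma 8 to $U_t=a\xi_t/m_t$ with $\theta=1$, and use (20). With probability at least $1-e^{-L}$,

$$\sum_t\frac{\xi_t}{m_t}\le\sum_t(1-p_t)+40a\sum_t\frac1{o_t}+15\lambda n+\frac La. \tag{22}$$

Apply Lemma 8 to $U_t=-\sigma_t$ with $\theta=\kappa$. With probability at least $1-e^{-L}$,

$$\sum_t(1-p_t)\le\sum_t\sigma_t+3\kappa n+\frac L\kappa. \tag{23}$$

Substitute (22) and (23) into (21). Because $40a=\alpha/2$, the terms in $\sum_t1/o_t$ cancel. The result follows from $1/p_t=1+1/o_t$, $\mu\le1$, and $1/(1-e^{-y})\le1+1/y$. ∎

## APPENDIX II: PROOF OF THEOREM 2

### A. Phase I Meets the Target

*Lemma 4:* For $t\le\tau$, we have $G_t-\mu t\ge\sum_jc_j-\kappa\mu t$. In particular, $Z_t\ge\sum_jc_j$.

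*Proof:* The quantities $G_t-\mu t$ and $\sum_jc_j$ change by the same amount unless (13) truncates, and a truncation adds at most $\mu$ to an account. Accounts start at zero, a truncation returns an account to zero, and an arm with a zero account is pulled only in a marked round. The number of truncations is thus at most the number of marked rounds. Up to time $t$, this is at most $\lceil t/\ell\rceil-1\le\kappa t$. The second claim follows from $\kappa\le\alpha$. ∎

### B. Regret of Phase I

*Lemma 5:* Against an oblivious adversary, $\mathbb E[G_{\tau,i}-G_\tau]\le\kappa n+5K/\kappa$ for every arm $i$.

*Proof:* Lemma 4 gives $\mu\tau-G_\tau\le\kappa n$, which settles the case $i=0$. For $i\ge1$, define, for all $t\le n$,

$$S_t=\sum_{s\le t}\mathbb 1\{J_s=i\}(X_{s,i}-\mu).$$

The event $\{s\le\tau\}$ is independent of $J_s$, so $\mathbb E[G_{\tau,i}-\mu\tau]=K\,\mathbb E[S_\tau]$. It remains to show that $\mathbb E[S_\tau]\le5/\kappa$.

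Condition on $J_1,\dots,J_n$. Since the adversary is oblivious, this fixes the path $S$ and leaves the law of the marks unchanged. Fix an integer $m\ge1$, and suppose $S$ reaches $m+\ell$ or more, first at time $v$. For $k=0,\dots,m-1$, let

$$s_k=1+\max\{s:\ 0\le s<v,\ S_s\le k\}.$$

Then $S_{s_k-1}\le k<S_s$ for $s_k\le s\le v$. In particular, $J_{s_k}=i$. The times $s_k$ are distinct because the increments of $S$ are at most $1$.

Suppose some $s_k$ is marked. As long as Phase I continues, induction on $s$ gives

$$c_i\ge S_s-S_{s_k-1}>0\quad\text{after each round } s\in[s_k,v].$$

At $s=v$, this lower bound is at least $\ell$. Hence $\tau\le v$ and $S_\tau<m+\ell+1$. The last inequality is immediate if $S$ never reaches $m+\ell$.

At least $m-\ell$ of the times $s_k$ lie outside the first frame. A frame containing $r$ of them marks none with probability $1-r/\ell\le e^{-r/\ell}$. Therefore

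$$\mathbb P(S_\tau\ge m+\ell+1)\le e^{1-m/\ell}.$$

Summing over $m$ and using $16\le\ell\le17/(16\kappa)$, we obtain $\mathbb E[S_\tau]\le\ell+2+e\ell\le4\ell\le5/\kappa$. ∎

## APPENDIX III: PROOF OF THEOREM 3

In this appendix, time and cumulative rewards are counted from the end of the initial $\tau_0$ rounds. Let $B_t$ and $H_t$ be the values after round $t$, and let $o_t=a(B_{t-1}+1)$. By (14), $0<B_t\le H_t\le1+n$ and $H_t\ge1$. Moreover, $B_t=H_t$ whenever $r_t>0$. Define

$$C_t=\sum_{s\le t}\sigma_sX_{s,0},\qquad Q_t=\sum_{s\le t}\sigma_so_sX_{s,0},$$

so that $G_t=C_t+\sum_{s\le t}Y_s$.

### A. The Reserve Covers the Estimation Error

*Lemma 6:* With probability at least $1-\delta$, $G_t\ge(1-\alpha)G_{t,0}-2-2\Lambda$ for all $t$.

*Proof:* An active round raises $B+H$ by $Y_s$. A silent round lowers it by

$$B_{s-1}(1-e^{-aX_{s,0}})\ge(1-a)(o_s-a)X_{s,0}.$$

Hence $\sum_{s\le t}Y_s\ge H_t-2+(1-a)Q_t-aC_t$, and so

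$$G_t\ge H_t-2+(1-a)(C_t+Q_t). \tag{24}$$

We can write $G_{t,0}=C_t+Q_t+D_t+E_t$, where

$$D_t=\sum_{s\le t}\zeta_sX_{s,0},\qquad E_t=\sum_{s\le t}(\xi_s-o_s\sigma_s)X_{s,0}.$$

Lemma 8 with $\theta=1$ shows that, except with probability $e^{-\Lambda}$, for all $t$,

$$D_t\le4\kappa G_{t,0}+\Lambda\le\frac\alpha4G_{t,0}+\Lambda.$$

The increments of $E$ are at most $1$ and have conditional mean zero. Their conditional second moments are at most

$$\big(p_s+o_s^2(1-p_s)\big)X_{s,0}=o_sX_{s,0}\le2aH_{s-1}X_{s,0}.$$

Apply Lemma 8 with $\theta=2^{-k}$ for each integer $0\le k\le\log_2(n+2)$. Except with probability $e^{-\Lambda}$ for each $k$, for all $t$,

$$E_t\le2^{1-k}aH_tG_{t,0}+2^k\Lambda.$$

By the choice of $\Lambda$, all of these bounds hold together with probability at least $1-\delta$.

Given $t$, choose the largest $k$ with $2^k\le1+H_t/\Lambda$. Then $2^{-k}\le2\Lambda/H_t$, so

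$$E_t\le4a\Lambda G_{t,0}+\Lambda+H_t=\frac\alpha4G_{t,0}+\Lambda+H_t.$$

It follows that $C_t+Q_t\ge(1-\alpha/2)G_{t,0}-H_t-2\Lambda$. Substituting in (24) and using $a\le\alpha/2$ proves the lemma. ∎

### B. Cost of the Duty Cycle

*Lemma 7:* On every sample path and for all $t$, $\sum_{s\le t}Y_s/p_s\le G_t+(2/a)\log(1+n)$.

*Proof:* In an active round, $B_s\le B_{s-1}+1$. Thus $\log B$ increases by at least $(Y_s-r_s)/(B_{s-1}+1)$. If $r_s>0$, then $H_s=B_s$, so $\log H$ increases by at least $r_s/(B_{s-1}+1)$. Together, $\log(BH)$ increases by at least $aY_s/o_s$. In a silent round, it decreases by $aX_{s,0}$. Therefore

$$\sum_{s\le t}\frac{Y_s}{o_s}\le C_t+\frac{\log(B_tH_t)}a\le C_t+\frac2a\log(1+n).$$

Adding $\sum_{s\le t}Y_s$ to both sides completes the proof. ∎

## APPENDIX IV: A TECHNICAL LEMMA

The following is a standard form of Freedman's bound [15].

*Lemma 8:* Let $U_t\le1$ be bounded random variables, with $U_t$ determined by the end of round $t$. For $\theta\in(0,1]$ and $L>0$, with probability at least $1-e^{-L}$, for all $t$,

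$$\sum_{s\le t}(U_s-\mathbb E_sU_s)\le\theta\sum_{s\le t}\mathbb E_sU_s^2+\frac L\theta.$$

*Proof:* Since $e^y\le1+y+y^2$ for $y\le1$, we have $\mathbb E_se^{\theta U_s}\le\exp(\theta\mathbb E_sU_s+\theta^2\mathbb E_sU_s^2)$. Hence

$$\exp\sum_{s\le t}\big(\theta U_s-\theta\mathbb E_sU_s-\theta^2\mathbb E_sU_s^2\big)$$

is a nonnegative supermartingale starting at $1$. By the maximal inequality, it ever exceeds $e^L$ with probability at most $e^{-L}$. ∎
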